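\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lab}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\prf}{\smallskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\smallskip}

\begin{document}

\title{Computing absolute free energies of disordered structures without a reference system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce a Monte Carlo method for absolute free energies that never leaves the state point of interest. A small periodic box is enlarged plane by plane, and each plane is inserted by moving a dislocation line. The method applies to three dimensional lattice and off-lattice models with interactions of finite range. We prove that it gives the free energy per site with error $\delta$ at cost $\delta^{-2-o(1)}$, and the total free energy of a disordered structure of $N$ sites at cost $(N/\delta)^{2+o(1)}$. Apart from a bound on the cost of local insertions, we assume only that the influence of walls and defects decays exponentially into the bulk. Neither a reversible path nor strong spatial mixing is needed. In an example covered by the proof, strong spatial mixing fails and pinning to any reference configuration crosses a first order transition.
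\end{abstract}

\maketitle

Which of several competing structures a material adopts is decided by the free energy. Unlike the energy or the density, this quantity is not in general the average of a local observable. Simulations therefore obtain it indirectly, by transforming the system into one that can be solved \cite{frenkelsmit}. For crystals, the usual end point is the Einstein crystal \cite{frenkelladd}. Schilling and Schmid extended this approach to liquids and disordered solids by pinning the system to one of its own equilibrium configurations \cite{ss}. More recent work learns the transformation from data \cite{diffusion}.

Error bounds at polynomial cost are known under additional assumptions. The sequential cavity method of Gamarnik and Katz \cite{gk} builds the system site by site behind a moving wall. It requires {\em strong spatial mixing}, i.e., correlations must decay even along walls with arbitrary boundary conditions. Under assumptions of this kind, the free energy per site in three dimensions can be found with error $\delta$ deterministically at cost $\exp[O(\ln^2(1/\delta))]$ \cite{marcuspavlov}, and for repulsive gases by Monte Carlo at cost $O(\delta^{-2}\ln^4(1/\delta))$ \cite{mp}. Where perfect local samplers exist, the total free energy of $N$ spins can even be computed in less than quadratic time \cite{cclz}. However, a wall can have a phase transition of its own while the bulk has none \cite{shlosman}. Yin and Khemani recently proved fast equilibration without strong spatial mixing, but they assume a path of states with decaying correlations that ends in a noninteracting system \cite{yk}.

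In this letter, we remove both the path and the wall. We show that decay of boundary effects into the bulk, at the target state point alone, suffices to compute the absolute free energy at essentially the cost of ordinary Monte Carlo averaging. To our knowledge, no polynomial bound was known in three dimensions under such an assumption. All results are analytical, and we set $k_BT=1$.

We first recall why a path is a restriction. In thermodynamic integration one evaluates
\begin{equation}
F(\varepsilon_1)-F(\varepsilon_0)=\int_{\varepsilon_0}^{\varepsilon_1}
{\rm d}\varepsilon\,\langle\partial H/\partial\varepsilon\rangle_\varepsilon ,
\end{equation}
where, in Ref.~\cite{ss}, $\varepsilon$ is the strength of the pinning field. The integrand has a variance of order $N$, and an independent configuration costs at least $N$ operations. Hence an error $\delta$ in $F$ costs about $N^2/\delta^2$, provided that every intermediate state equilibrates quickly. This proviso does not follow from the behavior of the target state. Attraction to a reference configuration is predicted to induce a first order transition in supercooled liquids \cite{fp}, and simulations support this in three dimensions \cite{gbt}.

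Our idea is to vary the size of the system instead, in such a way that all intermediate systems are perfect bulk material except along lines. Take the Ising model in a periodic box of height $m$. Place a layer of free spins between the top and the bottom layer, and wire it into the lattice one spin at a time, row by row. Behind the current row, the lattice is perfect and has height $m+1$. Ahead of it, the lattice is perfect and has height $m$. The two regions meet in two edge dislocations, one of which climbs through the box. Each new bond multiplies the partition function by a local average, $\langle e^{Js_is_j}\rangle$. Had we switched on the whole layer at once, we would have created a planar defect, which may order. A line is harmless, because its neighborhood is thin enough to be sampled exactly.

Now we formulate this for general models. Each site carries a variable with {\em a priori} probability distribution $\nu$. A {\em cube} $K$ consists of eight distinct sites, labeled by the corners $\{0,1\}^3$. It has a type $t$ and contributes a Boltzmann weight $\phi_K=\phi_t\in[0,1]$ that depends on its eight variables. Any bounded interaction of finite range takes this form after grouping sites and shifting the energy. Hard constraints are zeros of $\phi_t$, and types describe quenched disorder.

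A {\em sample} is a finite set of sites and cubes in which no site occupies the same corner position twice. Periodic boxes are samples, with or without dislocations. The partition function is
\begin{equation}
Z=e^{-F}=\int\prod_K\phi_K\prod_x\nu({\rm d}s_x).
\end{equation}
If some sites are frozen at values $\eta$, we integrate over the others only and write $Z(\eta)$. We call $\eta$ {\em allowed} if $Z(\eta)>0$, and denote the resulting Gibbs average by $\langle\ldots\rangle_\eta$. A site has {\em depth} at least $r$ if it is the center of a perfect unfrozen block of radius $r$. This means that $\{-r,\ldots,r\}^3$ can be mapped one-to-one to unfrozen sites, such that unit cubes become cubes of the sample, corner by corner.

We make two assumptions, with constants that are the same for all samples and all arrangements of types.

\lab{(I)} There is $c>0$ such that adding a cube $K$ multiplies $Z(\eta)$ by at least $c$, except that it may turn $Z(\eta)$ into zero if $K$ contains a frozen site.

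\lab{(W)} There are $C\ge1$ and $\xi>0$ with the following property. Let $A$ be a set of sites of depth at least $r$, and let $\eta,\eta'$ be allowed values of the same frozen sites. Then the two Gibbs distributions of the variables in $A$ differ in total variation by at most $C|A|e^{-r/\xi}$.
\smallskip

Assumption (W) is weak spatial mixing, required in all samples rather than only in subsets of $\mathbb{Z}^3$. It says nothing about correlations along a wall. Below we derive it from standard conditions on the perfect lattice.

Assumption (I) is obvious for weights bounded away from zero. It also holds off-lattice, for particles at fixed activity with a hard core and a bounded pair potential of finite range. Here $F$ is the grand potential. The sites are cells as wide as the interaction range, and $\nu$ is the ideal gas in one cell. Each pair energy of the perfect lattice is assigned to one cube. The weight $\phi_K$ vanishes if any particles in the cells of $K$ overlap, and after an energy shift it lies in some interval $[c_1,1]$, $c_1>0$, otherwise. Emptying the unfrozen cells of $K$ affects at most 64 other cubes and creates no overlap. It makes $\phi_K\ge c_1$, unless the frozen cells already exclude this. Thus (I) holds with $c=c_1^{65}\nu({\rm empty})^8$.

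Let $Z(a,b,m)$ refer to the periodic $a\times b\times m$ box in which all cubes have one type, called 0. Put $f_n=-n^{-3}\ln Z(n,n,n)$. The limit $f=\lim f_n$ exists: by (I), cutting the box into free blocks of side $l$ and a remainder shows that $f_n$ is within $O(1/l+l/n)$ of a number that depends only on $l$. We count one operation for each draw from $\nu$, each uniform random number, each evaluation of a weight, and each arithmetic step. The algorithm is given $c$, $C$, and $\xi$, and constants in $O(\cdot)$ depend only on these.

\lab{Theorem.} {\em Assume (I) and (W), and let $0<\delta<1/20$. Each of the following can be computed with error at most $\delta$, with probability at least $3/4$:

(i) the free energy per site $f$, at expected cost
\begin{equation}
\delta^{-2}\exp\big[O\big((\ln\ln(1/\delta))^3\big)\big];
\end{equation}

(ii) the total free energy $F$ of a periodic box of $N=n^3$ sites with any given arrangement of types, at expected cost
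\begin{equation}
(N/\delta)^{2}\exp\big[O\big((\ln\ln(N/\delta))^3\big)\big].
\end{equation}}

Before we give the algorithm, we relate it to earlier schemes. Absolute free energies have been extracted from changes of system size by Mon \cite{mon}, in the self-referential method \cite{selfref}, and by inserting a crystal plane \cite{wilding}. The ``snake'' algorithm builds a planar twist one plaquette at a time \cite{snake}. Our weights are of the Rosenbluth type \cite{rosenbluth}. That a one dimensional boundary cannot destroy mixing is the insight behind the theorem of Martinelli, Olivieri, and Schonmann on planar systems \cite{mos}. For uniform fluids, the virial pressure and particle insertion \cite{widom} give the free energy at a single state point, if equilibrium configurations are available. What we add is a growth scheme in which only line defects have to be resampled, and a proof of its efficiency that does not presuppose a working sampler.

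The algorithm estimates $Z$ for a periodic box of side $L\ge2$ with prescribed types. Let
\begin{equation}\label{par}
w=\big\lceil1+\xi\ln(24CL^6/c)\big\rceil,\qquad k=\lceil12L^3/c\rceil ,
\end{equation}
and $\ell=\min(L,2w+1)$. We start from $\ell^3$ isolated sites and add cubes one by one to form a periodic box of side $\ell$. Then we lengthen the three sides to $L$, one unit at a time.

Consider the step from $a\times b\times m$ to $a\times b\times(m+1)$; the other directions are treated by permuting coordinates. The sites are $(x,y,z)$ with $0\le z<m$. We add a layer $z=m$ of isolated sites, which leaves $Z$ unchanged. Over each horizontal plaquette, one cube joins the layers $m-1$ and $0$. We visit the plaquettes row by row, $y=0,\ldots,b-1$, and make three {\em moves} at each: remove this cube, add a cube joining $m-1$ to $m$, and add a cube joining $m$ to $0$. All intermediate systems are samples. The whole construction has $M\le3L^3$ moves and is fixed in advance. A cube that survives to the end receives its prescribed type when it is added, and all others receive type 0.

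While row $j$ is being processed, we measure the distance from the dislocations by
\begin{equation}
d(x,y,z)=\max\big\{h(z),\,{\rm dist}(y,\{0,j,j+1\})\big\}.
\end{equation}
Here $h(z)=\min(z,m-1-z)$ for $z<m$, $h(m)=0$, and the distance in $y$ is periodic. Within any cube, $d$ varies by at most one. The cube being moved has $d=0$. We call $U=\{d\le2w\}$ the {\em tube}. During the construction of the initial box, $U$ is the whole system.

A run carries a configuration and a weight $\Omega$, initially $\Omega=1$. New isolated sites are drawn from $\nu$. A {\em filling} is an exact, independent draw of the variables in $U$ from their Gibbs distribution, given the current values $\eta$ outside. A move of the cube $K$ works as follows:
\begin{itemize}
\item If $K$ is added: draw $k$ fillings without $K$. Let $\omega$ be the mean of their values of $\phi_K$.
\item If $K$ is removed: draw fillings without $K$ and accept each with probability $\phi_K$, until $k$ have been accepted. Let $\omega$ be the number of draws divided by $k$.
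\item In both cases: multiply $\Omega$ by $\omega$, and replace the content of $U$ by a fresh filling for the new sample.
\end{itemize}
Note that nothing outside the tube is equilibrated. The first lemma explains why this is unnecessary. Let $Z^+$ and $Z^-$ refer to the samples with and without $K$, and put
\begin{equation}
\rho(\eta)=Z^+(\eta)/Z^-(\eta)=\langle\phi_K\rangle^-_\eta .
\end{equation}
Since $K$ lies in $U$, (I) shows that both samples allow the same $\eta$, and that $\rho\ge c$.

\lab{Lemma 1.} {\em For all allowed $\eta,\eta'$,
\begin{equation}
|\rho(\eta)-\rho(\eta')|\le\theta:=CL^3e^{-(w-1)/\xi}\le c/(24L^3).
\end{equation}}

\prf Nothing is frozen while the initial box is built, so consider a later move. All sides are then at least $2w+1$. Let $A$ be the set of sites with $d=w$ that belong to a cube. We claim that they have depth at least $w-1$ in the sample without $K$. If $h(z)=w$, the block of radius $w-1$ around the site lies in the layers $1,\ldots,m-2$, which are intact. Otherwise $y$ is at distance $w$ from $\{0,j,j+1\}$. Then the rows met by the block are either all converted or all unconverted, so the block lies in a perfect region of height $m+1$ or $m$. In both cases its sites have $d\le2w-1$ and are unfrozen.

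No cube contains both a site with $d<w$ and a site with $d>w$. Hence the average of $\phi_K$, given the variables in $A$, is a function with values in $[0,1]$ that does not depend on $\eta$. Now apply (W) with $|A|\le L^3$. The last inequality is Eq.~(\ref{par}). \eop

Fillings are generated by recursive rejection, as in Huber's stitching algorithm \cite{huber}.

\lab{Lemma 2.} {\em A filling can be drawn at expected cost $\exp[O(\ln^3L)]$.}

\prf The tube is a ring of at most $L$ slices $x={\rm const}$, each with $O(w^2)$ sites. Only cubes that meet $U$ matter. Each of them lies between two consecutive slices, and each such gap holds at most $g=O(w^2)$ of them.

A single slice, without any cubes, is drawn from $\nu$. To draw an open chain of slices, draw its two halves independently. Accept the pair with probability $\prod\phi_K$, taken over the gap between them, and otherwise redraw both halves. Close the ring by one more step of this kind. The outcome has exactly the required distribution.

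Since weights are at most one, $\eta$ is allowed in all the partial samples that occur. By (I), each acceptance probability is therefore at least $c^g$. The expected cost for $p$ slices obeys
\[
T(p)\le c^{-g}\big[2T(\lceil p/2\rceil)+O(w^2)\big].
\]
Thus the total is $\exp[O(w^2\ln L)]$, and $w=O(\ln L)$. \eop

\lab{Lemma 3.} {\em A run has expected cost $\exp[O(\ln^3L)]$, and its final weight satisfies $\E\Omega=Z$ and $\E\Omega^2\le2Z^2$.}

\prf Each move needs $O(k/c)$ fillings on average, which gives the cost. For an addition, $\omega$ is the mean of $k$ independent variables with expectation $\rho$ and variance at most $\rho\le\rho^2/c$. For a removal, it is the mean of $k$ independent geometric variables with expectation $1/\rho$ and variance at most $1/\rho^2$. Given the history of the run, we thus have in both cases
\begin{equation}\label{mom}
\E\omega=\frac{Z_{\rm new}(\eta)}{Z_{\rm old}(\eta)},\qquad
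\E\omega^2\le(\E\omega)^2\Big(1+\frac1{ck}\Big).
\end{equation}

We show by induction that the distribution of the configuration, weighted by $\Omega$, is the unnormalized Gibbs measure of the current sample. This holds at the start and is preserved by adding isolated sites. Before a move, the weighted distribution of $\eta$ has density $Z_{\rm old}(\eta)$ with respect to $\nu$. Multiplication by $\omega$ turns it into $Z_{\rm new}(\eta)$, since the two vanish for the same $\eta$. The fresh filling is independent of $\omega$ given $\eta$, and supplies the correct conditional distribution in $U$. This completes the induction and gives $\E\Omega=Z$.

The ratio $Z^+/Z^-$ is an average of $\rho(\eta)$. By Lemma 1 and $\rho\ge c$, it differs from each $\rho(\eta)$ by a factor of at most $1+\theta/c$. Applying Eq.~(\ref{mom}) to each move, we find
\[
\frac{\E\Omega^2}{Z^2}\le\Big(1+\frac\theta c\Big)^{2M}\Big(1+\frac1{ck}\Big)^{M}\le e^{1/4+1/4}<2 .
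\]
\eop

The identity $\E\Omega=Z$ did not use (W). Even if (W) fails, the probability that $-\ln\Omega$ lies more than $t$ below $F$ is at most $e^{-t}$.

It remains to show that small boxes suffice. Exponentially small finite-size corrections are known under strong spatial mixing \cite{mp}. We need them without it.

\lab{Lemma 4.} {\em $|f_n-f|=O(e^{-n/2\xi})$.}

\prf Let $a,b\in\{n,2n\}$. Consider a slab with layers $0,\ldots,n$ and periodic cross section $a\times b$. Let $Y(\sigma,\tau)$ be its partition function when the end layers are frozen at $\sigma$ and $\tau$. With integrals taken over $\nu$,
\begin{align*}
Z(a,b,n)^2&=\iint Y(\sigma,\sigma)Y(\tau,\tau),\\
Z(a,b,2n)&=\iint Y(\sigma,\tau)Y(\tau,\sigma).
\end{align*}
Cut the slab at layer $\lfloor n/2\rfloor$, whose variables we call $\zeta$, so that $Y(\sigma,\tau)=\int Y_1(\sigma,\zeta)Y_2(\zeta,\tau)$. For allowed ends, $\zeta$ has the probability density $p_{\sigma\tau}=Y_1Y_2/Y$. By (W), any two of these densities differ in total variation by at most $\theta_n=4Cn^2e^{-(\lfloor n/2\rfloor-1)/\xi}$. Take $n$ so large that $\theta_n\le1/2$. Since $\sqrt{pp'}\ge\min(p,p')$, any two of them satisfy $1-\theta_n\le\int\sqrt{pp'}\le1$.

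Now consider
\[
\int\big[Y_1(\sigma,\zeta)Y_1(\tau,\zeta)Y_2(\zeta,\sigma)Y_2(\zeta,\tau)\big]^{1/2}\nu({\rm d}\zeta).
\]
Pairing the factors in one way shows that this is between $1-\theta_n$ and $1$ times $[Y(\sigma,\sigma)Y(\tau,\tau)]^{1/2}$. Pairing them in the other way shows the same for $[Y(\sigma,\tau)Y(\tau,\sigma)]^{1/2}$. Both statements remain true if a factor $Y$ vanishes, because the integral then vanishes too. The two integrands above therefore agree within a factor $(1-\theta_n)^{-2}$, and
\[
|\ln Z(a,b,2n)-2\ln Z(a,b,n)|\le4\theta_n .
\]
Doubling the three sides in turn gives $|f_{2n}-f_n|\le28\theta_n/(2n)^3$. Summing over $n,2n,4n,\ldots$ proves the claim. \eop

\noindent{\em Proof of the Theorem.} (i) By Lemma 4, some $L=O(\ln(1/\delta))$ gives $|f_L-f|\le\delta/2$. Let $\bar\Omega$ be the mean of $R=\lceil128/\delta^2\rceil$ independent runs. Its relative variance is at most $1/R$. By Chebyshev's inequality, $|\bar\Omega/Z-1|\le\delta/4$ with probability at least $7/8$. In that case $|\ln(\bar\Omega/Z)|\le\delta/2$, and $-L^{-3}\ln\bar\Omega$ is within $\delta$ of $f$. Lemma 3 gives the cost.

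(ii) Let $L=\lceil C_1\ln(N/\delta)\rceil$ with a large constant $C_1$. If $n\le L$, average $\lceil128/\delta^2\rceil$ runs for the given box. Otherwise start from the box with all types 0. By Lemma 4, its free energy is within $\delta/4$ of $Nf$. By (i), we can compute $Nf$ within $\delta/4$, with probability $7/8$ and at the stated cost.

Then change the types to their given values, one cube at a time. Changing $K$ to type $t$ multiplies $Z$ by $\langle\phi_t\rangle^-/\langle\phi_0\rangle^-$, where the averages are taken without $K$. Let $d$ now be the maximum-norm distance from $K$, and $w'=\lfloor L/4\rfloor-2$. Copy the cubes that meet $\{d\le2w'\}$, with their current types, into a periodic box of side $L$ that otherwise has type 0. In both boxes, $\langle\phi_t\rangle^-$ is an average of the same function of the variables at $d=2w'+1$. Sites with $d=w'$ have depth at least $w'-1$. As in Lemma 1, this function therefore varies by at most $CL^3e^{-(w'-1)/\xi}$, and it is at least $c$. The same holds for $\phi_0$. For large $C_1$, the logarithms of the ratio in the two boxes thus differ by at most $\delta/(4N)$.

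Up to a further error $\delta/4$, the total change of $\ln Z$ is therefore a signed sum of $2N$ logarithms of partition functions of boxes of side $L$. Estimate each partition function from $R=\lceil2^{11}N/\delta^2\rceil$ separate runs. The relative errors $e_i$ are independent, with mean zero and variance at most $1/R$. By the inequalities of Chebyshev and Markov, with probability at least $7/8$,
\[
\Big|\sum_i\pm e_i\Big|\le\delta/8\quad\mbox{and}\quad\sum_ie_i^2\le\delta^2/64 .
\]
Since $|\ln(1+e)-e|\le e^2$ for $|e|\le1/2$, the signed sum of logarithms then has error at most $\delta/4$. The four errors add up to $\delta$, and $2NR$ runs have the stated cost. \eop

We now turn to examples. Each of the following conditions refers to the perfect lattice $\mathbb{Z}^3$ only, and implies (W) if it holds uniformly in the types. The arguments are standard couplings \cite{ds,dsvw}; we include them because they must apply to samples with defects.

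{\em (a) Monotone models with ordinary weak mixing.} Let $s_x\in\{1,\ldots,q\}$, with positive weights that obey $\phi(s\vee s')\phi(s\wedge s')\ge\phi(s)\phi(s')$, as in ferromagnets. Suppose that the mean value at the center of a block of radius $r$ changes by at most $C_0e^{-r/\xi}$ when its outermost layer is switched from all 1 to all $q$. Holley's theorem \cite{holley} states that, in any sample, ordered frozen values give Gibbs measures that can be coupled in the same order. Couple $\eta$ in this way to the maximal frozen values. The probability of a disagreement at a site is at most the difference of the two means. At depth $r$, conditioning on the outermost layer of the block bounds this by $C_0e^{-r/\xi}$. Summing over $A$, for both $\eta$ and $\eta'$, gives (W). Thus the theorem covers all such models throughout their weak mixing regime.

{\em (b) Simulations that forget their initial state.} Fix a radius $u\ge0$. In one sweep, every site draws a random number. Where this number is the smallest within distance $2u+2$, the surrounding block $B$ of radius $u$ is redrawn by a heat-bath move. The selected blocks do not interact. Run two replicas with the same selections, coupling each heat-bath move by a rule that depends only on the block and the layer around it. After $t$ sweeps, a site has been influenced only from within distance $vt$, where $v=3u+3$. Suppose that the replicas then differ at this site with probability at most $C_0e^{-\gamma t}$, for any two initial configurations of nonzero weight in that range.

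In an arbitrary sample, start the replicas from the Gibbs measures for $\eta$ and $\eta'$, and use only blocks centered at depth at least $2u+3$. Both measures are preserved. A site of depth $r$ evolves exactly as on $\mathbb{Z}^3$ for $\lfloor r/v\rfloor-1$ sweeps. Summing the disagreement probabilities over $A$ gives (W) with $\xi=v/\gamma$.

{\em (c) The Dobrushin--Shlosman condition} \cite{ds}. Suppose that the heat-bath move can be coupled such that the expected number of disagreements in $B$ is at most the sum of $\alpha_y$ over the surrounding sites $y$ where the replicas differ, with $\sum_y\alpha_y<|B|$. Let $D=\sum_xe^{-\kappa|x|}\Pr(\mbox{disagreement at }x)$, with $|x|$ the maximum norm. Each block is selected with the same probability $p$, so a sweep multiplies $D$ by at most
\[
1-p|B|+p\,e^{\kappa(2u+1)}\sum_y\alpha_y .
\]
This is less than one for small $\kappa$, and (b) follows.

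Strong spatial mixing is a special case. It states that changing one surrounding site $y$ changes the distribution on any $A\subset B$ by at most $C_0|A|e^{-\gamma\,{\rm dist}(y,A)}$. One can then make the replicas agree beyond distance $O(\ln u)$ from $y$, except with probability $1/|B|$. Changing the surrounding sites one at a time, via empty cells in the case of hard cores, gives $\sum_y\alpha_y=O(u^2\ln^3u)<|B|$ for large $u$. This includes hard spheres in the range of activities of Ref.~\cite{mp}.

Next we show that the theorem applies where both the pinning path and the moving wall run into long-range order. The models are chosen to be solvable, so that this can be checked exactly. Let $s_x=(\sigma_x,\tau_x)$, with $\nu$ uniform on a product $G\times G'$ of finite abelian groups. The cube with corner $(0,0,0)$ at $x$ imposes one constraint: $\tau_x$ equals a fixed linear function of the $\sigma$'s in that cube.

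Adding a cube adds one linear equation with values in $G'$. This multiplies $Z(\eta)$ either by zero or by at least $1/|G'|$. The factor is exactly $1/|G'|$ if the cube is unfrozen, since $\tau_x$ occurs in no other equation. Hence (I) holds. At depth one or more, $\sigma_x$ can be changed freely by adjusting unfrozen $\tau$'s. These $\sigma$'s are thus independent and uniform for every $\eta$, and they determine all $\tau$'s at depth two or more. So (W) holds, with no boundary influence at all from depth two on.

In the first model, $G=\mathbb{Z}_q$, and $\tau_x$ consists of two bond variables $\tau^i_x=(\sigma_x,\sigma_{x+e_i})$, $i=1,2$. Following Ref.~\cite{ss}, take any configuration of nonzero weight as reference, and lower the energy by $\varepsilon$ for each variable $\sigma_x,\tau_x^1,\tau_x^2$ that has its reference value. Let $n_x=1$ if $\sigma_x$ has its reference value, and $n_x=0$ otherwise. The pinned partition function is proportional to
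\begin{equation}
\sum_{\{n_x\}}\prod_x(q-1)^{1-n_x}\,e^{\varepsilon n_x(1+n_{x+e_1}+n_{x+e_2})}.
\end{equation}
Each layer is a square-lattice Ising model for the spins $2n_x-1$, with coupling $\varepsilon/4$ and field $[3\varepsilon-\ln(q-1)]/2$. The field changes sign at $\varepsilon=\frac13\ln(q-1)$. The coupling at that point exceeds the critical value $\frac12\ln(1+\sqrt2)$ if $q-1>(1+\sqrt2)^6$, i.e., if $q\ge199$. The magnetization then jumps \cite{yang}, and so does $\partial F/\partial\varepsilon$ per site. The pinning path crosses a first order transition for {\em every} reference configuration, although the target has no correlations beyond neighboring cubes.

The second model is in the spirit of Shlosman's \cite{shlosman}. Here $G=\mathbb{Z}_2$, and $\tau_x$ consists of the two differences $\sigma_{x+e_3+e_i}-\sigma_{x+e_3}$, $i=1,2$. Freezing the floor of a block fixes all differences of $\sigma$ in the layer above it. Flipping the $\sigma$'s of that layer on the side walls then flips the entire layer, however wide the block is. Thus strong spatial mixing fails.

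Finally, place both models independently on the same lattice. Then (I) and (W) still hold, and strong spatial mixing still fails. The pinned free energy is a sum of two concave functions of $\varepsilon$, one of which has a kink, so the first order transition persists as well.

In summary, we have shown that absolute free energies in three dimensions can be computed from the target state point alone, at the Monte Carlo rate up to a subpolynomial factor. The limits of the result should be kept in mind. Assumption (W) excludes phase coexistence, critical points, and phases with long-range order. For models that are not monotone, we have derived it from (b) or (c), but not from weak mixing on subsets of $\mathbb{Z}^3$ alone. For disordered structures, it must hold for every arrangement of the types. The constants in Lemma 2 are large, and we have not tested the method numerically. A practical version would replace the exact fillings by short simulations of the tube. It would be interesting to see whether such a version works for supercooled liquids in the regime where pinning induces a transition.

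\end{document}
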